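# A short proof of the sharp diagonal spectral correlation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Liu and Liu proved the conjecture of Friedgut, Kahn, Kalai and Keller that $\operatorname{Cov}(f,g)\ge4\sum_S|S|\hat f(S)^2\hat g(S)^2$ for increasing Boolean functions $f,g$. We give a half-page proof without induction: integrate the gradient of $f*g$ along the segment from a vertex of the cube to the top vertex, then average over the starting vertex. This proves a stronger, pointwise inequality. The equality cases and the version for biased measures also follow quickly.

## 1. Introduction

Let $Q=\{-1,1\}^n$, with the uniform measure and the coordinatewise order. We identify a function $u:Q\to\mathbb R$ with its multilinear polynomial
$$u(x)=\sum_{S\subseteq[n]}\hat u(S)x^S,\qquad x^S=\prod_{j\in S}x_j.$$
Passing from $\{0,1\}^n$ to $Q$ by the order-preserving bijection changes at most the signs of the Fourier coefficients, so it does not affect the following statement.

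**Theorem 1** (Chang, Liu and Liu [2]). *If $f,g:Q\to[0,1]$ are increasing, in particular if they are increasing Boolean functions, then*
$$\operatorname{Cov}(f,g)\ \ge\ 4\sum_{\varnothing\ne S\subseteq[n]}|S|\,\hat f(S)^2\hat g(S)^2.$$

**Previous work.** The Boolean case was conjectured by Friedgut, Kahn, Kalai and Keller [5, Conjecture 5.8], as a strengthening of the Harris–Kleitman inequality [6, 9]. The constant $4$ is optimal. Chang and Chen verified the conjecture for submodular or supermodular pairs (see the account in [1]). Chang [1] proved it for all pairs with $2(n+1)/n$ in place of $4$.

The only previous proof of the sharp inequality that I know is the one in [2]. It is an induction on $n$ with three ingredients:

- an average of the induction hypothesis over four pairs of restrictions, with weights $\frac38,\frac18,\frac18,\frac38$;
- a quartic identity for the Fourier coefficients of these restrictions;
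- a separate sharp convolution inequality, which controls the remaining error.

The later work on Chvátal's conjecture [3, 4, 7] concerns different, off-diagonal inequalities without the weight $|S|$. For the diagonal inequality, [3] refers back to [2].

**What is new.** The proof in Section 2 uses neither induction nor any of these three ingredients, and it quotes nothing beyond Parseval's identity. It makes only two estimates: it replaces nonnegative functions by smaller ones, and it discards nonnegative terms of a sum. It establishes the following inequality, which appears to be new. Here $\mathbf 1=(1,\dots,1)$, and $\partial_i$ is the ordinary partial derivative.

**Theorem 2.** *Let $f,g:Q\to[0,1]$ be increasing, and let $h(t)=\sum_S\hat f(S)\hat g(S)t^S$. Then for every $z\in Q$,*
$$h(\mathbf 1)-h(z)\ \ge\ 8\sum_{i:\,z_i=-1}\big(\partial_ih(z)\big)^2.$$

Theorem 1 is exactly the average of Theorem 2 over $z$.

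Integrating the gradient of $h$ from the centre $0$ to $\mathbf 1$ is the standard noise-semigroup interpolation for covariance (see [8]), and Chang [1] applied it to this problem. We start from a vertex $z$ instead, and bound the derivatives of $f$ and $g$ below by two translates of a single function. The resulting lower bound is a polynomial in the path parameter whose coefficients are, up to sign, sums of squares. The negative signs occur only on odd powers, which integrate to zero.

## 2. The proof

Write $xz$ for the coordinatewise product. For $u,v:Q\to\mathbb R$ and $t\in[-1,1]^n$, the convolution of $u$ and $v$ is
$$(u*v)(t)=\sum_S\hat u(S)\hat v(S)\,t^S=\mathbb E_{x,y}\Big[u(x)v(y)\prod_{j=1}^n(1+t_jx_jy_j)\Big].\tag{1}$$
Here $x,y$ are independent and uniform in $Q$, and the second equality follows by expanding the product. Three standard facts can be read off from (1).

- **(a)** $\partial_i(u*v)=\partial_iu*\partial_iv$, by comparing coefficients.
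- **(b)** For $z\in Q$ we have $(u*v)(z)=\mathbb E_x[u(x)v(xz)]$, since the product equals $2^n$ if $y=xz$ and $0$ otherwise.
- **(c)** If $u\ge u'\ge0$ and $v\ge v'\ge0$ on $Q$, then $u*v\ge u'*v'$ on $[-1,1]^n$, since the product is nonnegative.

**Proof of Theorem 2.** We have $h=f*g$. Fix $z\in Q$, and let $Z=\{i:z_i=-1\}$. For $s\in[-1,1]$, let $\gamma(s)$ be the point with coordinates $s$ on $Z$ and $1$ elsewhere. Thus $\gamma(-1)=z$ and $\gamma(1)=\mathbf 1$. For $i\in Z$, define a function on $Q$ by
$$w_i(x)=2\,\partial_if(x)\,\partial_ig(xz).$$
By (a) and (b), $\hat w_i(\varnothing)=2\,\partial_ih(z)$.

On $Q$, the derivative $\partial_if$ is half the increment of $f$ along an edge, so $0\le\partial_if\le\frac12$. The same holds for $g$. Hence, for $x,y\in Q$,
$$\partial_if(x)\ge w_i(x)\ge0,\qquad \partial_ig(y)\ge w_i(yz)\ge0.$$
The function $y\mapsto w_i(yz)$ has Fourier coefficients $(-1)^{|S\cap Z|}\hat w_i(S)$, so (a) and (c) give
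$$\partial_ih(\gamma(s))\ \ge\ \sum_S\hat w_i(S)^2(-s)^{|S\cap Z|}.\tag{2}$$
Every power of $-s$ has a nonnegative integral over $[-1,1]$. So we may integrate (2) and keep only the term $S=\varnothing$:
$$h(\mathbf 1)-h(z)=\sum_{i\in Z}\int_{-1}^1\partial_ih(\gamma(s))\,ds\ \ge\ 2\sum_{i\in Z}\hat w_i(\varnothing)^2=8\sum_{i\in Z}\big(\partial_ih(z)\big)^2.\qquad\blacksquare$$

**Proof of Theorem 1.** Average Theorem 2 over $z\in Q$. By (b), the left side becomes $\mathbb E[fg]-\mathbb E[f]\,\mathbb E[g]$. Since $\partial_ih(z)$ does not depend on $z_i$, and $z_i=-1$ with probability $\frac12$, Parseval's identity shows that the right side becomes
$$4\sum_i\mathbb E\big[(\partial_ih)^2\big]=4\sum_i\sum_{S\ni i}\hat f(S)^2\hat g(S)^2=4\sum_S|S|\,\hat f(S)^2\hat g(S)^2.\qquad\blacksquare$$

## 3. By-products

The proof of the main theorem is complete. This section shows that it also recovers the other two theorems of [2], and unifies the convolution inequalities of [1] and [2]. Write $b_i=(1+x_i)/2\in\{0,1\}$.

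### 3.1. Equality cases

**Corollary 3** ([2, Theorem 1.4]). *For increasing $f,g:Q\to\{0,1\}$, equality holds in Theorem 1 if and only if one of the following holds:*

1. *$f$ and $g$ depend on disjoint sets of coordinates;*
2. *$f=g=b_i$ for some $i$;*
3. *$\{f,g\}=\{b_i\wedge b_j,\ b_i\vee b_j\}$ for some $i\ne j$.*

**Proof.** In these three cases both sides equal $0$, $\frac14$ and $\frac1{16}$, respectively.

Conversely, suppose that equality holds and that both functions depend on coordinate $i$. Then $u=2\partial_if$ and $v=2\partial_ig$ are $\{0,1\}$-valued, and neither is identically zero. For every $z$ with $z_i=-1$, the terms discarded after integrating (2) must vanish. Thus $\hat w_i(S)=0$ whenever $S\neq\varnothing$ and $|S\cap Z|$ is even. This says that $w_i(x)+w_i(xz)$ is constant, that is,
$$c_z:=u(x)v(xz)+u(xz)v(x)\quad\text{does not depend on }x.\tag{3}$$
Since $u$ and $v$ ignore coordinate $i$, statement (3) holds for every $z\in Q$.

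Taking $z=\mathbf 1$ shows that $uv$ is constant. If $uv\equiv1$, then $f=g=b_i$. So assume $uv\equiv0$. Since neither $u$ nor $v$ is identically zero, some $c_z$ is positive. By (3), $u$ and $v$ then have no common zero. Hence $v=1-u$, and $u$ depends on some coordinate $j\ne i$.

Now $c_z$ is the indicator of $u(x)\ne u(xz)$. Flipping $x_j$ changes $u$ at some point, so by (3) it changes $u$ at every point. On each two-dimensional face in the directions $i,j$, we therefore have $\{u,v\}=\{b_j,1-b_j\}$. Monotonicity forces $\{f,g\}=\{b_i\wedge b_j,\ b_i\vee b_j\}$ on that face. In particular, $f+g=b_i+b_j$ on all of $Q$. As $f$ and $g$ are both increasing, neither depends on any other coordinate. $\blacksquare$

### 3.2. Biased measures

Let $\mu$ be the product measure on $Q$ with $\mu(x_i=1)=p_i\in(0,1)$. Put
$$\sigma_i=\sqrt{p_i(1-p_i)},\qquad \phi_S=\prod_{i\in S}\frac{b_i-p_i}{\sigma_i},\qquad \tilde f(S)=\mathbb E_\mu[f\phi_S].$$

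**Corollary 4** ([2, Theorem 4.1]). *For increasing $f,g:Q\to[0,1]$,*
$$\operatorname{Cov}_\mu(f,g)\ge\sum_i\sigma_i^{-2}\sum_{S\ni i}\tilde f(S)^2\tilde g(S)^2.$$

**Proof.** We use the standard device of conditioning on the sum of two independent samples. Let $x,y$ be independent with law $\mu$, and let $m=x+y$. Given $m$, the point $x$ is uniform on a subcube with free coordinates $\{i:m_i=0\}$, and $y$ is its antipode in that subcube. Apply Theorem 2 to the restrictions of $f,g$ to this subcube, at the vertex $-\mathbf 1$. By (a) and (b), it reads
$$\mathbb E\big[f(x)g(x)-f(x)g(y)\mid m\big]\ge8\sum_{i:\,m_i=0}K_i^2,\qquad K_i=\mathbb E\big[\partial_if(x)\,\partial_ig(y)\mid m\big].$$
The variable $K_i$ is independent of $m_i$, and $\mathbb P(m_i=0)=2\sigma_i^2$. Taking expectations gives
$$\operatorname{Cov}_\mu(f,g)\ge16\sum_i\sigma_i^2\,\mathbb E[K_i^2].$$

The functions $\phi_S(x)\phi_S(y)$ are orthonormal. They depend only on $m$, because they are symmetric in each pair $(x_j,y_j)$. For $i\notin S$ we have $\widetilde{\partial_if}(S)=\tilde f(S\cup\{i\})/(2\sigma_i)$, and likewise for $g$. Bessel's inequality therefore gives
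$$\mathbb E[K_i^2]\ge\sum_{S\not\ni i}\widetilde{\partial_if}(S)^2\,\widetilde{\partial_ig}(S)^2=\frac1{16\sigma_i^4}\sum_{S\ni i}\tilde f(S)^2\tilde g(S)^2.$$
Combining the last two displays proves the claim. $\blacksquare$

### 3.3. The earlier convolution inequalities

We return to the uniform measure. Let $T_\rho$ be the noise operator, so that $\langle u,T_\rho v\rangle=(u*v)(\rho\mathbf 1)$.

**Proposition 5.** *For all $u,v:Q\to[0,1]$ and $\rho\in[0,1]$,*
$$\langle u,T_\rho v\rangle+\langle u,T_{1-\rho}v\rangle\ge2\,\|u*v\|_2^2.$$

**Proof.** Fix $z\in Q$, and define $Z$ and $\gamma$ as before. Put $s=2\rho-1$ and $w(x)=u(x)v(xz)$. As in (2), fact (c) gives
$$(u*v)(\gamma(s))+(u*v)(\gamma(-s))\ge\sum_S\hat w(S)^2\big((-s)^{|S\cap Z|}+s^{|S\cap Z|}\big)\ge2\,(u*v)(z)^2.$$
Average over $z$. The coordinates of $\gamma(\pm s)$ are independent with mean $(1\pm s)/2$. Since $u*v$ is multilinear, the left side averages to $(u*v)(\rho\mathbf 1)+(u*v)((1-\rho)\mathbf 1)$. $\blacksquare$

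The case $\rho=\frac12$ is Chang's half-noise inequality [1, Lemma 3]. The case $\rho=0$ is the endpoint convolution inequality of [2, Lemma 2.2]. Integrating over $\rho$ gives $\int_0^1\langle u,T_\rho v\rangle\,d\rho\ge\|u*v\|_2^2$. This improves the constant $\frac12$ in [1, Theorem 3] to $1$, which is attained at $u=v\equiv1$.
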